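\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\title{Palette Sparsification for Matroid Partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edmonds' \textbf{matroid partition theorem} determines when the $n$ elements of a matroid can be colored with $k$ colors so that every color class is independent. For graphs, it is Nash-Williams' theorem on decompositions into $k$ forests. Does such a coloring survive when each element may use only a few random colors out of the $k$? Known sampling theorems for matroids lose a $(1\pm\eps)$ factor, and here there may not be a single color to spare.

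We show that the answer is yes. \emph{Every} $k$-colorable matroid can, with high probability, be colored from random lists of $O(\log^3 n)$ colors drawn from exactly $k$ colors. For matroids representable in characteristic zero, and in particular for forest decompositions, we determine the \textbf{sharp threshold}: lists of size $(1+o(1))\ln n$ suffice, and the constant $1$ cannot be improved.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $M$ be a matroid on a set $E$ of $n$ elements, with rank function $\rk$. A \emph{$k$-coloring} of $M$ is a partition of $E$ into $k$ independent sets. Edmonds~\cite{Edm65} proved that one exists if and only if $|A|\le k\cdot\rk(A)$ for all $A\subseteq E$; for a graph, this is Nash-Williams' formula for arboricity~\cite{NW64}. Seymour~\cite{Sey98} showed that a $k$-colorable matroid can even be colored from arbitrary lists of $k$ colors. How much shorter can the lists be if they are random?

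For vertex coloring of graphs, this question is answered by the \textbf{palette sparsification theorem}. Assadi, Chen, and Khanna~\cite{ACK19} proved it with lists of size $O(\log n)$, and Kahn and Kenney~\cite{KK23} found the optimal constant.

\begin{theorem}[\cite{ACK19,KK23}]\label{thm:pst}
Let $G$ be an $n$-vertex graph of maximum degree $\Delta$. If every vertex independently receives $(1+o(1))\ln n$ random colors from $\{1,\ldots,\Delta+1\}$, then with probability $1-o(1)$ there is a proper coloring of $G$ from these lists.
\end{theorem}

There are now versions of this theorem for other palettes~\cite{AA20,HKNT22,KK24}, for uniform hypergraphs of bounded degree~\cite{CE26,CPSS26}, and for Latin squares~\cite{SSS23,KKKMO23,Kee22,JP24}. For a matroid of rank one, our question is Theorem~\ref{thm:pst} for a clique, which is essentially the Erd\H{o}s--R\'enyi threshold for perfect matchings~\cite{ER64}. We have not seen the question stated for general matroids, and to our knowledge it was open even for forest decompositions.

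There are two difficulties. Firstly, matroid partition is not a greedy problem: a partial coloring need not extend. Secondly, there is no room for error. If $E$ is a union of $k$ disjoint bases, then every color class must be a base and every element must be used. The sampling theorems of Karger~\cite{Kar98} and Quanrud~\cite{Qua24} preserve base packings up to a factor $1\pm\eps$. They imply that the elements with a given color in their lists contain a base, but not that removing this base leaves a $(k-1)$-colorable matroid. In fact, the analogous statement for decompositions of a digraph into arborescences is false (see Appendix~\ref{sec:lower}).

\paragraph{Our contribution.} We prove that matroid partition sparsifies with no extra color.

\begin{quote}
\textbf{Palette Sparsification Theorem for Matroids.}
Let $M$ be a $k$-colorable matroid on $n$ elements. Give each element an independent, uniformly random list of $\ell$ colors from $\{1,\ldots,k\}$. With high probability, $M$ can be colored from these lists
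\begin{itemize}
\item for $\ell=O(\log^3 n)$, if $M$ is arbitrary (Theorem~\ref{thm:general});
\item for $\ell=(1+\eps)\ln n$ and any fixed $\eps>0$, if $M$ is representable over a field of characteristic zero (Theorem~\ref{thm:sharp}).
\end{itemize}
\end{quote}

The second case includes graphic, cographic, and transversal matroids, as well as gammoids and generic rigidity matroids. It is optimal: lists of size $(1-\eps)\ln n$ can fail for a graphic matroid (Proposition~\ref{prop:lower}). For arbitrary matroids we do not determine the exact order, and a gap of $O(\log^2 n)$ remains.

\paragraph{Our techniques.} For arbitrary matroids, we remove bases one at a time, each inside a random set, and keep the rest of the matroid exactly colorable. When $i$ bases remain, this needs a sampling rate of about $\log(n)/i$. Such harmonic rates were used by Assadi and Yazdanyar~\cite{AY26} for the vertices in greedy graph coloring; here they apply to the colors. The last few colors are then sampled far too often, so we deal their bases out at random among the earlier classes. This gives a \emph{spread} distribution on colorings, and the threshold theorems of~\cite{FKNP21,PP24,Bell23} convert it to uniform lists. Spread distributions were used for random lists in~\cite{SSS23,KKKMO23,Kee22,JP24}, and for Theorem~\ref{thm:pst} (with lists of size $O(\log n)$) by Ashvinkumar and Kenney~\cite{AK24}.

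In characteristic zero, we put the vectors in the isotropic position of Barthe~\cite{Bar98} and Forster~\cite{For02}. We then show that two eigenvalue bounds on the lists imply all $2^n$ rank inequalities that colorability requires. Both bounds follow from matrix concentration.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} We write $[k]:=\{1,\ldots,k\}$. A \emph{$p$-random} subset of a set contains each element independently with probability $p$. \emph{Random $\ell$-lists} are independent, uniformly random $\ell$-subsets $L(e)\subseteq[k]$, one for each $e\in E$; if $\ell\ge k$ we take $L(e)=[k]$. A matroid is \emph{$L$-colorable} if it has a $k$-coloring in which each $e$ gets a color from $L(e)$. Graphs may have parallel edges. For matrices, $\preceq$ is the positive semidefinite order and $\|\cdot\|_F$ is the Frobenius norm.

\paragraph{Matroids.} We use the matroid union theorem and the multiple exchange property.

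\begin{proposition}[\cite{EF65}]\label{prop:union}
Let $E_c:=\{e\in E : c\in L(e)\}$. Then $M$ is $L$-colorable if and only if $\sum_{c\in[k]}\rk(A\cap E_c)\ge |A|$ for all $A\subseteq E$.
\end{proposition}

\begin{proposition}[\cite{Bry73,Gre73,Woo74}]\label{prop:exchange}
Let $B,B'$ be disjoint bases and $X\subseteq B$. There is a set $Y\subseteq B'$, necessarily with $|Y|=|X|$, such that $(B\setminus X)\cup Y$ and $(B'\setminus Y)\cup X$ are both bases.
\end{proposition}

\paragraph{Spread distributions.} A random set $S$ is \emph{$q$-spread} if $\Pr(T\subseteq S)\le q^{|T|}$ for every set $T$. We need the following form of the threshold theorem of~\cite{FKNP21,PP24}.

\begin{proposition}[\cite{Bell23}; see also~\cite{Rao20}]\label{prop:threshold}
Let $\mathcal H$ be a family of subsets of a finite set $X$, each of size at most $n$, where $n\ge2$. Suppose some distribution on $\mathcal H$ is $q$-spread, and let $\delta\in(0,1)$. If $p:=48q\log_2(n/\delta)\le1$, then a $p$-random subset of $X$ contains a member of $\mathcal H$ with probability at least $1-\delta$.
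\end{proposition}

\paragraph{Concentration inequalities.} A binomial variable $X$ with mean $\mu$ satisfies $\Pr(X\le\mu/2)\le e^{-\mu/8}$ and $\Pr(X\ge2\mu)\le e^{-\mu/3}$. We also use the inequality behind the matrix Chernoff bound.

\begin{proposition}[cf.~{\cite[Lemmas 3.4 and 5.8]{Tro12}}]\label{prop:tropp}
Let $X_1,\ldots,X_m$ be independent random Hermitian matrices with $0\preceq X_j\preceq I$, and let $D$ be a fixed Hermitian matrix. For every real $s$,
\[
\Exp\,\tr\exp\Big(D+s\sum_j X_j\Big)\le \tr\exp\Big(D+(e^s-1)\sum_j\Exp X_j\Big).
\]
\end{proposition}

\subsection{Two Reductions}\label{sec:reductions}

Let $M$ be a $k$-colorable matroid of rank $r$ on $n\ge2$ elements. In particular, $M$ has no loops.

\paragraph{Bounding $k$.} Choose one color uniformly from each random list. These colors are independent and uniform in $[k]$. If $k\ge n^3$, they are distinct with probability at least $1-1/n$, and then they form a coloring. The case $k=1$ is trivial. So in both main proofs we assume $2\le k<n^3$.

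\paragraph{Padding.} Fix a $k$-coloring, and extend each class to a base by adding new parallel copies of elements of $E$. This gives a matroid $M^+$ whose ground set $E^+\supseteq E$ is a disjoint union of $k$ bases. It has $N:=kr\le n^4$ elements, and it is representable over every field over which $M$ is.

\section{Palette Sparsification for General Matroids}\label{sec:general}

\begin{theorem}[\textbf{General matroids}]\label{thm:general}
There is an absolute constant $C$ with the following property. If $M$ is a $k$-colorable matroid on $n\ge2$ elements, $\ell\ge C\ln^3 n$, and $L$ are random $\ell$-lists, then $M$ is $L$-colorable with probability at least $1-2/n$.
\end{theorem}

We identify a coloring with its set of pairs $(e,\text{color of }e)$. Theorem~\ref{thm:general} follows from Proposition~\ref{prop:threshold} and the next lemma.

\begin{lemma}[\textbf{Spread colorings}]\label{lem:spread}
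There is a $q$-spread distribution on the $k$-colorings of $M^+$ with $q=O(\log N\cdot\log k)/k$.
\end{lemma}

Throughout this section, let
\[
R:=\lceil 8\ln N\rceil,\qquad \Lambda:=256R,\qquad p_i:=\min(1,\Lambda/i)\quad\text{for } i\in[k].
\]
The main step is to find one base inside a random set without spoiling the others.

\begin{lemma}[\textbf{Extraction}]\label{lem:extract}
Let $W\subseteq E^+$ be a disjoint union of $i$ bases, and let $U$ be a $p_i$-random subset of $E^+$. With probability at least $1-r/N^2$, the set $W$ has a partition into $i$ bases, one of which is contained in $U$.
\end{lemma}

\begin{proof}
If $p_i=1$ there is nothing to prove, so assume $i>\Lambda$. Take $R$ independent $(256/i)$-random sets $U^1,\ldots,U^R$. Their union is $p$-random for some $p\le p_i$, so it is enough to find the base inside this union.

We maintain a partition of $W$ into bases $B_1,\ldots,B_i$ and a set $T\subseteq B_i$ of \textbf{pending} elements, such that $B_i\setminus T\subseteq U^1\cup\cdots\cup U^R$. Initially $T=B_i$. We run $R$ rounds, and round $h$ uses only the set $U^h$.

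Suppose round $h$ starts with $|T|=d\ge1$. Let $J$ be the set of elements whose membership in $U^h$ we have inspected; initially $J=\emptyset$. We repeat the following step $s:=\lfloor(i-1)/4\rfloor\ge i/8$ times, stopping early if $|T|\le d/2$. All choices are made by a fixed rule.
\begin{enumerate}
\item For each $j<i$, use Proposition~\ref{prop:exchange} to find a set $Y_j\subseteq B_j$ that can be exchanged with $T$.
\item Choose $j$ to minimize $|Y_j\cap J|$, and exchange $T$ with $Y_j$.
\item Inspect the elements of $Y_j\setminus J$ and add them to $J$. The new set $T$ is $Y_j$ minus the newly inspected elements that lie in $U^h$.
\end{enumerate}
The step preserves the invariant. Moreover, $|T|$ decreases by one for each inspected element found in $U^h$, and does not change otherwise.

Each step inspects at most $d$ elements, so $|J|\le sd\le(i-1)d/4$ throughout the round. The sets $Y_1,\ldots,Y_{i-1}$ are disjoint, so the chosen one has $|Y_j\cap J|\le d/4$. Since $|Y_j|=|T|>d/2$, each step inspects more than $d/4$ new elements.

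No element is inspected twice in a round. Hence the successive outcomes are independent trials with success probability $256/i$. If the round ends with $|T|>d/2$, then at least $\lceil sd/4\rceil$ trials were made, and fewer than $d/2$ of the first $\lceil sd/4\rceil$ succeeded. The expected number of successes in that many trials is at least $(id/32)(256/i)=8d$. By the Chernoff bound, this event has probability at most $e^{-d}<1/2$.

The expected size of $T$ after the round is therefore at most $3d/4$. After all $R$ rounds,
\[
\Pr(T\neq\emptyset)\le\Exp|T|\le r\,(3/4)^R\le r/N^2. \qedhere
\]
\end{proof}

Applying this lemma repeatedly colors all of $M^+$, but the last bases are far from spread; for instance, $p_1=1$. We redistribute them using the following standard consequence of multiple exchange (see~\cite{GM75,Las15} for statements of this type).

\begin{observation}[\textbf{Dealing}]\label{obs:deal}
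Let $X,B_1,\ldots,B_m$ be disjoint bases and let $X=X_1\cup\cdots\cup X_m$ be any partition. There are sets $Y_j\subseteq B_j$ such that every $(B_j\setminus Y_j)\cup X_j$ is a base and $Y_1\cup\cdots\cup Y_m$ is a base.
\end{observation}

\begin{proof}
For $j=1,\ldots,m$ in turn, apply Proposition~\ref{prop:exchange} to the base $Y_1\cup\cdots\cup Y_{j-1}\cup X_j\cup\cdots\cup X_m$, its subset $X_j$, and the base $B_j$.
\end{proof}

We say that $X$ is \textbf{dealt} to $B_1,\ldots,B_m$ and that the base $Y_1\cup\cdots\cup Y_m$ is \textbf{evicted}. We have no control over the evicted base, except that it lies in $B_1\cup\cdots\cup B_m$. This will be enough.

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Let $H:=1+\ln k$, and give each color $i\in[k]$ the budget $b_i:=k/(4Hi)$. Call $i$ \textbf{late} if $b_i\ge1$; every late color is at most $k/4$. For each late $i$, let $t_i:=\lfloor\log_2b_i\rfloor$, and reserve groups of colors
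\[
G_{i,0},G_{i,1},\ldots,G_{i,t_i}\subseteq\{c\in[k]:c>k/2\},\qquad |G_{i,t}|=2^t.
\]
We choose all groups, over all late $i$, to be pairwise disjoint. This is possible because their total size is at most $\sum_{i\le k}2b_i\le k/2$.

We make the following random choices, all independently. For each $i\in[k]$, let $U_i$ be a $p_i$-random subset of $E^+$. For each group $G_{i,t}$ and each $e\in E^+$, let $\gamma_{i,t}(e)$ be a uniform color in $G_{i,t}$. The coloring is built in two phases.

\begin{itemize}
\item \textbf{Extraction.} For $i=k,k-1,\ldots,1$, remove a base $W_i\subseteq U_i$ so that the remaining elements form a disjoint union of $i-1$ bases. The set from which $W_i$ is removed does not depend on $U_i$. By Lemma~\ref{lem:extract}, all $k$ removals are possible with probability at least $1-kr/N^2\ge1/2$. For each color $c$ that is not late, give color $c$ to $W_c$.

\item \textbf{Dealing.} For each late $i$, start with $X:=W_i$. For $t=t_i,t_i-1,\ldots,0$, deal $X$ to the classes $W_c$ with $c\in G_{i,t}$, sending each $e\in X$ to the class of color $\gamma_{i,t}(e)$, and then replace $X$ by the evicted base. Give color $i$ to the last evicted base.
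\end{itemize}
The groups are disjoint, so each class takes part in at most one deal. By Observation~\ref{obs:deal}, the result is a $k$-coloring of $M^+$ whenever the first phase succeeds.

An element $e$ can end with color $c$ only in one of the following ways. We bound the probability of each without conditioning on success.
\begin{enumerate}
\item[(a)] The color $c$ is not late and $e\in U_c$. This has probability at most $\Lambda/c\le 4H\Lambda/k$.
\item[(b)] For some late $i$, we have $c\in G_{i,t_i}$, $e\in U_i$, and $\gamma_{i,t_i}(e)=c$. This has probability at most $(\Lambda/i)\cdot(2/b_i)=8H\Lambda/k$.
\item[(c)] For some late $i$ and $t<t_i$, we have $c\in G_{i,t}$, $e\in\bigcup_{c'\in G_{i,t+1}}U_{c'}$, and $\gamma_{i,t}(e)=c$. This has probability at most $2^{t+1}\cdot(2\Lambda/k)\cdot2^{-t}=4\Lambda/k$.
\item[(d)] The color $c$ is late and $e\in U_{c'}$, where $G_{c,0}=\{c'\}$. This has probability at most $2\Lambda/k$.
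\end{enumerate}
Let $\mathcal E(e,c)$ be the union of these events. A color lies in at most one group, and a late color lies in none. So for a given $c$ at most one of (b)--(d) applies, and $\Pr(\mathcal E(e,c))\le12H\Lambda/k$.

The event $\mathcal E(e,c)$ depends only on the random choices made for the element $e$. Now condition on the success of the first phase. For distinct elements $e_1,\ldots,e_m$, with $m\ge1$, and any colors $c_1,\ldots,c_m$,
\[
\Pr(e_j\text{ has color }c_j\text{ for all }j\mid\text{success})\le2\prod_{j=1}^m\Pr(\mathcal E(e_j,c_j))\le\Big(\frac{24H\Lambda}{k}\Big)^m.
\]
A set that contains two pairs with the same element is never contained in a coloring. Hence the conditional distribution is $q$-spread for $q:=24H\Lambda/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Restricting the coloring of Lemma~\ref{lem:spread} to $E$ gives a $q$-spread distribution on the $k$-colorings of $M$. Let $p:=96q\log_2n$. Since $k<n^3$ and $N\le n^4$, we have $pk=O(\log^3n)$, and we choose $C$ so that $\ell\ge2pk$. If $\ell\ge k$ there is nothing to prove. Otherwise $p<1$, and by Proposition~\ref{prop:threshold} a $p$-random set $S\subseteq E\times[k]$ contains a coloring with probability at least $1-1/n$.

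Let $S(e):=\{c:(e,c)\in S\}$. If $|S(e)|\le\ell$, extend $S(e)$ uniformly at random to an $\ell$-set $L(e)$; otherwise choose $L(e)$ afresh. These are random $\ell$-lists. Since $pk\ge6\ln n$, the probability that $|S(e)|>\ell$ for some $e$ is at most $ne^{-pk/3}\le1/n$. Outside these two bad events, $M$ is $L$-colorable.
\end{proof}

\section{The Sharp Threshold in Characteristic Zero}\label{sec:sharp}

\begin{theorem}[\textbf{Characteristic zero}]\label{thm:sharp}
Fix $\eps\in(0,1]$. Let $M$ be a $k$-colorable matroid on $n$ elements that is representable over a field of characteristic zero. If $\ell\ge(1+\eps)\ln n$ and $L$ are random $\ell$-lists, then $M$ is $L$-colorable with probability $1-O_\eps(n^{-\eps/2})$.
\end{theorem}

Every finitely generated field of characteristic zero embeds in $\IC$, so we may assume that $M$ is represented over $\IC$. Theorem~\ref{thm:sharp} follows from three lemmas. Lemma~\ref{lem:isotropic} chooses good vectors, Lemma~\ref{lem:criterion} gives a deterministic condition for colorability, and Lemma~\ref{lem:random} shows that random lists satisfy it.

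The first lemma is essentially due to Barthe~\cite{Bar98} and Forster~\cite{For02}. We include a proof of the form we need.

\begin{lemma}[\textbf{Isotropic position}]\label{lem:isotropic}
Let $M'$ be a matroid of rank $r\ge1$, representable over $\IC$, whose ground set $E'$ is a disjoint union of $k$ bases. There are unit vectors $v_e\in\IC^r$, for $e\in E'$, such that $\sum_e v_ev_e^*=kI$ and every set whose vectors are linearly independent is independent in $M'$.
\end{lemma}

\begin{proof}
We use induction on $r$. Suppose first that $|A|=k\rk(A)$ for some nonempty $A\subsetneq E'$. Each of the $k$ bases then meets $A$ in exactly $\rk(A)$ elements. So the restriction $M'|A$ and the contraction $M'/A$ satisfy the hypothesis and have smaller rank. Place their vectors in orthogonal subspaces of $\IC^r$. This works because the union of an independent set of $M'|A$ and an independent set of $M'/A$ is independent in $M'$.

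Otherwise, $\rk(A)-|A|/k\ge1/k$ for every nonempty $A\subsetneq E'$. Let vectors $u_e\in\IC^r$ represent $M'$, and for $t\in\mathbb R^{E'}$ define
\[
S(t):=\sum_e \exp(t_e)\,u_eu_e^*,\qquad f(t):=\ln\det S(t)-\frac1k\sum_et_e .
\]
Adding a constant to all coordinates of $t$ does not change $f$, so consider $t$ with $\min_et_e=0$. Let $A_s:=\{e:t_e>s\}$. By the Cauchy--Binet formula and the greedy algorithm for a maximum-weight base, there is a constant $C_0$, independent of $t$, such that
\[
f(t)+C_0\ \ge\ \max_{B\text{ a base}}\sum_{e\in B}t_e-\frac1k\sum_et_e\ =\ \int_0^{\max_e t_e}\Big(\rk(A_s)-\frac{|A_s|}k\Big)\,ds\ \ge\ \frac{\max_et_e}{k}.
\]
Hence $f$ attains its minimum. At a minimizer the gradient vanishes, which says that $\exp(t_e)\,u_e^*S(t)^{-1}u_e=1/k$ for all $e$. Take $v_e:=\sqrt{k\exp(t_e)}\,S(t)^{-1/2}u_e$.
\end{proof}

The next lemma is the main part of the proof. For $r=1$ it is a version of the familiar fact that a bipartite spectral expander with no small degrees has a perfect matching. Note that we assume no expansion of the vectors themselves.

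\begin{lemma}[\textbf{Colorability}]\label{lem:criterion}
Let $v_e\in\IC^r$ be unit vectors with $\sum_ev_ev_e^*=kI$. Let $w_{e,c}\ge0$ be weights with $\sum_{c\in[k]}w_{e,c}=1$ for each $e$. Let $\eta\in(0,1]$ and $\theta:=\eta^3/1024$, and suppose that:
\begin{itemize}
\item \emph{\textbf{Coverage:}} for every $c\in[k]$, we have $\sum_ew_{e,c}\,v_ev_e^*\succeq\eta I$.
\item \emph{\textbf{Mixing:}} for all $y_1,\ldots,y_k\in\IC^r$,
\[
\sum_e\Big|\sum_c\Big(w_{e,c}-\frac1k\Big)y_c^*v_e\Big|^2\le\theta\sum_c\|y_c\|^2 .
\]
\end{itemize}
Then each $e$ can be given a color $c$ with $w_{e,c}>0$ so that the vectors of each color are linearly independent.
\end{lemma}

We first set up some notation. Applying the mixing property to each row gives, for all $r\times r$ matrices $Y_1,\ldots,Y_k$,
\begin{equation}\label{eq:mixing}
\sum_e\Big\|\sum_c\Big(w_{e,c}-\frac1k\Big)Y_cv_e\Big\|^2\le\theta\sum_c\|Y_c\|_F^2 .
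\end{equation}
Fix a set $A$ of elements. Let $P_c$ be the orthogonal projection onto the span of $\{v_e:e\in A,\ w_{e,c}>0\}$, and let $Q_c:=I-P_c$. Thus
\begin{equation}\label{eq:kill}
Q_cv_e=0\qquad\text{whenever } e\in A \text{ and } w_{e,c}>0 .
\end{equation}
By Proposition~\ref{prop:union}, our goal is to show that $|A|\le\sum_c\tr P_c$.

We compare both sides with a single subspace on which most of the colors agree. Let $\tau:=\eta/8$ and $\bar Q:=\frac1k\sum_cQ_c$. Let $P$ be the orthogonal projection onto the span of the eigenvectors of $\bar Q$ with eigenvalue at most $\tau$, and let $Q:=I-P$. For every vector $v$,
\begin{equation}\label{eq:spectral}
v^*P\bar QPv\le\tau\|Pv\|^2\qquad\text{and}\qquad\|\bar Qv\|\ge\tau\|Qv\| .
\end{equation}
Four nonnegative quantities measure how far $A$ and the $P_c$ are from this subspace:
\[
a:=\sum_{e\in A}\|Qv_e\|^2,\qquad b:=\sum_{e\notin A}\|Pv_e\|^2,\qquad\alpha:=\sum_c\tr(QP_c),\qquad\beta:=\sum_c\tr(PQ_c).
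\]
We have $\sum_e\|Pv_e\|^2=k\tr P$, and $\tr(QP_c)-\tr(PQ_c)=\tr P_c-\tr P$. Therefore
\begin{equation}\label{eq:count}
|A|=k\tr P+a-b\qquad\text{and}\qquad\sum_c\tr P_c=k\tr P+\alpha-\beta .
\end{equation}
So we must show that $a+\beta\le\alpha+b$. The next two claims bound $a$ and $\beta$.

\begin{claim}\label{clm:a}
$a\le\frac{\eta}{16}(\alpha+\beta)$.
\end{claim}

\begin{proof}
Let $e\in A$. By~\eqref{eq:kill} we have $\sum_cw_{e,c}Q_cv_e=0$. Since $\sum_c(w_{e,c}-1/k)=0$, it follows that
\[
\bar Qv_e=-\sum_c\Big(w_{e,c}-\frac1k\Big)(Q_c-Q)v_e .
\]
Also, $\|Q_c-Q\|_F^2=\tr P_c+\tr P-2\tr(PP_c)=\tr(QP_c)+\tr(PQ_c)$. By~\eqref{eq:spectral} and~\eqref{eq:mixing},
\[
\tau^2a\le\sum_{e\in A}\|\bar Qv_e\|^2\le\theta\sum_c\|Q_c-Q\|_F^2=\theta(\alpha+\beta).
\]
Finally, $\theta/\tau^2=\eta/16$.
\end{proof}

\begin{claim}\label{clm:beta}
$\eta\beta\le a+\tau b+\sqrt{\theta b\beta}$.
\end{claim}

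\begin{proof}
Let $Y_c:=PQ_cP$. Then $0\preceq Y_c\preceq I$, so $\sum_c\|Y_c\|_F^2\le\sum_c\tr Y_c=\beta$. By the coverage property,
\[
\eta\beta\le\sum_c\tr\Big(Y_c\sum_ew_{e,c}\,v_ev_e^*\Big)=\sum_e\sum_cw_{e,c}\,v_e^*Y_cv_e .
\]
If $e\in A$ and $w_{e,c}>0$, then~\eqref{eq:kill} gives $Q_cPv_e=-Q_cQv_e$, so $v_e^*Y_cv_e=\|Q_cPv_e\|^2\le\|Qv_e\|^2$. Hence the elements of $A$ contribute at most $a$ to the sum.

For $e\notin A$, let $z_e:=\sum_c(w_{e,c}-1/k)Y_cv_e$. Using $Pz_e=z_e$ and~\eqref{eq:spectral},
\[
\sum_cw_{e,c}\,v_e^*Y_cv_e=v_e^*P\bar QPv_e+(Pv_e)^*z_e\le\tau\|Pv_e\|^2+\|Pv_e\|\,\|z_e\| .
\]
By~\eqref{eq:mixing}, $\sum_e\|z_e\|^2\le\theta\beta$. By the Cauchy--Schwarz inequality, the elements outside $A$ contribute at most $\tau b+\sqrt{\theta b\beta}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:criterion}]
Suppose that $|A|>\sum_c\tr P_c$ for some $A$. By~\eqref{eq:count}, $\alpha+b<a+\beta$, so both $\alpha$ and $b$ are less than $a+\beta$. Claim~\ref{clm:a} gives $a\le\frac\eta{16}(a+2\beta)$, and hence $a\le\eta\beta/4$. It follows that $b\le2\beta$. It also follows that $\beta>0$, because $a+\beta>0$. Now Claim~\ref{clm:beta} gives
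\[
\eta\beta\le\frac{\eta\beta}4+\frac{\eta\beta}4+\sqrt{2\theta}\,\beta\le\frac{3\eta\beta}4,
\]
which is a contradiction.
\end{proof}

We now return to the matroid $M$ of Theorem~\ref{thm:sharp}; we may assume $\ell<k$. Let $v_e$, for $e\in E^+$, be the vectors that Lemma~\ref{lem:isotropic} gives for $M^+$. For $e\in E$, set $w_{e,c}:=1/\ell$ if $c\in L(e)$ and $w_{e,c}:=0$ otherwise. For a padding element $e\in E^+\setminus E$, set $w_{e,c}:=1/k$ for all $c$.

\begin{lemma}[\textbf{Random lists}]\label{lem:random}
With probability $1-O_\eps(n^{-\eps/2})$, these weights satisfy the coverage and mixing properties for $\eta:=\eps^2/100$.
\end{lemma}

\begin{proof}
\emph{Coverage.} Let $Z:=\frac1k\sum_{e\in E}v_ev_e^*$, so that $0\preceq Z\preceq I$ and $\tr Z=n/k$. Fix a color $c$. For $e\in E$, let $X_e:=v_ev_e^*$ if $c\in L(e)$ and $X_e:=0$ otherwise. Then
\[
S_c:=\sum_{e\in E^+}w_{e,c}\,v_ev_e^*=(I-Z)+\frac1\ell\sum_{e\in E}X_e,\qquad\sum_{e\in E}\Exp X_e=\ell Z .
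\]
Let $K:=10/\eps\ge10$, so that $K\eta=\eps/10$ and $e^{-K}\le\eps/10$. Proposition~\ref{prop:tropp}, with $D=-K\ell(I-Z)$ and $s=-K$, gives
\[
\Exp\,\tr\exp(-K\ell S_c)\le\sum_z\exp\Big(-\ell\big(K(1-z)+(1-e^{-K})z\big)\Big),
\]
where $z$ runs over the $r$ eigenvalues of $Z$. An eigenvalue $z\le1/2$ contributes at most $e^{-5\ell}$. There are at most $2n/k$ eigenvalues $z>1/2$, and each contributes at most $e^{-(1-\eps/10)\ell}$.

If $S_c$ has an eigenvalue below $\eta$, then $\tr\exp(-K\ell S_c)\ge e^{-\eps\ell/10}$. By Markov's inequality and a union bound over the $k$ colors, coverage fails with probability at most
\[
e^{\eps\ell/10}\Big(Ne^{-5\ell}+2n\,e^{-(1-\eps/10)\ell}\Big)\le n^{4-4.9}+2n^{1-(1-\eps/5)(1+\eps)}\le3n^{-\eps/2}.
\]

\emph{Mixing.} For $e\in E$, let $g_e:=(w_{e,c}-1/k)_{c\in[k]}$ and $x_e:=\sqrt\ell\,g_e\otimes v_e\in\IC^{N}$. Padding elements contribute nothing to the mixing property. So this property says exactly that
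\[
\sum_{e\in E}x_ex_e^*\preceq\theta\ell\, I .
\]
We have $\|g_e\|^2=1/\ell-1/k$, so $\|x_e\|\le1$. By symmetry, $\Exp\,g_eg_e^*$ is a multiple of the projection orthogonal to the all-ones vector. Comparing traces, the multiple is $(1/\ell-1/k)/(k-1)\le1/(\ell k)$. Hence $\sum_{e\in E}\Exp\,x_ex_e^*\preceq I\otimes Z\preceq I$.

Apply Proposition~\ref{prop:tropp} with $D=0$ and $s=5/\theta$, a constant that depends only on $\eps$. By Markov's inequality, mixing fails with probability at most
\[
e^{-s\theta\ell}\cdot N\exp(e^s)\le n^{-5}\cdot n^4\cdot\exp(e^s)=O_\eps(1/n). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Lemmas~\ref{lem:random} and~\ref{lem:criterion}, with probability $1-O_\eps(n^{-\eps/2})$ we can color $E^+$ so that each $e\in E$ gets a color from $L(e)$ and the vectors of each color are linearly independent. By Lemma~\ref{lem:isotropic}, the color classes are independent in $M^+$. Their restrictions to $E$ show that $M$ is $L$-colorable.
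\end{proof}

\section{Applications}\label{sec:applications}

We record some direct consequences. Adding coloops shows that Theorems~\ref{thm:general} and~\ref{thm:sharp} also hold for matroids with \emph{at most} $n$ elements.

\begin{corollary}\label{cor:applications}
Fix $\eps\in(0,1]$, and let $L$ be random $\ell$-lists. Each of the following holds with probability $1-O_\eps(n^{-\eps/2})$.
\begin{itemize}
\item \emph{\textbf{Forests.}} If a graph has $n$ edges and arboricity at most $k$, and $\ell\ge(1+\eps)\ln n$, then its edges can be colored from their lists with no monochromatic cycle.
\item \emph{\textbf{Spanning trees.}} If a graph on $\nu\ge2$ vertices is $2k$-edge-connected, $n:=k\nu$, and $\ell\ge(1+\eps)\ln n$, then it has edge-disjoint spanning trees $T_1,\ldots,T_k$ with $c\in L(e)$ for all $c$ and all $e\in T_c$.
\item \emph{\textbf{Weighted matroid union.}} If a matroid has $n$ weighted elements and $\ell\ge C\ln^3n$, then some maximum-weight union of $k$ independent sets is $L$-colorable.
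\item \emph{\textbf{Sparse tensor products.}} Let $u_1,\ldots,u_n\in\IC^r$ and $\ell\ge(1+\eps)\ln n$. Let $y_e\in\IC^k$ have independent Gaussian entries on $L(e)$ and zeros elsewhere. Then the vectors $u_e\otimes y_e$ have the largest rank that any choice of $y_1,\ldots,y_n\in\IC^k$ can give.
\end{itemize}
\end{corollary}

\begin{proof}
The first item is Theorem~\ref{thm:sharp} for the graphic matroid. For the second, the graph has $k$ edge-disjoint spanning trees~\cite{NW61,Tut61}. Apply Theorem~\ref{thm:sharp} to their union; by counting edges, each color class is a spanning tree. For the third, apply Theorem~\ref{thm:general} to a fixed optimal set.

For the fourth, fix a largest set $F\subseteq[n]$ on which the vectors $u_e\otimes y_e$ are linearly independent for some choice of the $y_e$. Every $A\subseteq F$ satisfies $|A|\le k\rk(A)$, so $F$ is $k$-colorable, and Theorem~\ref{thm:sharp} colors it from its lists. If each $y_e$ is the coordinate vector of the color of $e$, then the products indexed by $F$ are linearly independent. So some minor of order $|F|$ is a nonzero polynomial in the allowed entries, and it is almost surely nonzero at Gaussian values.
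\end{proof}

\paragraph{Finding the coloring.} An $L$-coloring is a common independent set of size $n$ in two matroids on the pairs $(e,c)$ with $c\in L(e)$. The first allows one pair per element, and the second is the direct sum of the matroids $M|E_c$. So matroid intersection finds the coloring in polynomial time, on a ground set of $n\ell$ pairs in place of the usual $nk$.

\section{Concluding Remarks}\label{sec:conc}

We showed that every matroid can be optimally colored from random lists of polylogarithmic size, and we found the sharp threshold in characteristic zero. The main remaining question is whether $(1+o(1))\ln n$ colors suffice for every matroid. We do not know this even for binary matroids. The three logarithms in Theorem~\ref{thm:general} come from the rounds of Lemma~\ref{lem:extract}, the harmonic sum of the budgets, and Proposition~\ref{prop:threshold}. An $O(1/k)$-spread distribution on $k$-colorings would remove the first two. Does one always exist?

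Our lists are drawn from a common palette. Kahn and Kenney~\cite{KK24} extended Theorem~\ref{thm:pst} to the case where every vertex has its own palette of $\Delta+1$ colors. Can Seymour's theorem be sparsified in the same way, with each element sampling from its own palette of $k$ colors?

{\small
\begin{thebibliography}{99}

\bibitem{AA20} N.~Alon and S.~Assadi. Palette sparsification beyond $(\Delta+1)$ vertex coloring. In \emph{APPROX/RANDOM}, 2020.

\bibitem{AK24} V.~Ashvinkumar and C.~Kenney. Palette sparsification via FKNP. arXiv:2408.12835, 2024.

\bibitem{ACK19} S.~Assadi, Y.~Chen, and S.~Khanna. Sublinear algorithms for $(\Delta+1)$ vertex coloring. In \emph{SODA}, 2019.

\bibitem{AY26} S.~Assadi and H.~Yazdanyar. Simple sublinear algorithms for $(\Delta+1)$ vertex coloring via asymmetric palette sparsification. \emph{TheoretiCS}, Article 3, 2026.

\bibitem{Bar98} F.~Barthe. On a reverse form of the Brascamp--Lieb inequality. \emph{Invent. Math.} 134, 1998.

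\bibitem{Bell23} T.~Bell. The Park--Pham theorem with optimal convergence rate. \emph{Electron. J. Combin.} 30, 2023. arXiv:2210.03691.

\bibitem{Bry73} T.~Brylawski. Some properties of basic families of subsets. \emph{Discrete Math.} 6, 1973.

\bibitem{CE26} C.~J.~Casselgren and K.~Eriksson. Single conflict coloring and palette sparsification of uniform hypergraphs. arXiv:2601.06990, 2026.

\bibitem{CPSS26} A.~Czumaj, P.~Peng, R.~Shi, and C.~Sohler. Streaming hypergraph coloring via palette sparsification. arXiv:2608.19623, 2026.

\bibitem{Edm65} J.~Edmonds. Minimum partition of a matroid into independent subsets. \emph{J. Res. Nat. Bur. Standards} 69B, 1965.

\bibitem{EF65} J.~Edmonds and D.~R.~Fulkerson. Transversals and matroid partition. \emph{J. Res. Nat. Bur. Standards} 69B, 1965.

\bibitem{ER64} P.~Erd\H{o}s and A.~R\'enyi. On random matrices. \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 8, 1964.

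\bibitem{For02} J.~Forster. A linear lower bound on the unbounded error probabilistic communication complexity. \emph{J. Comput. System Sci.} 65, 2002.

\bibitem{FKNP21} K.~Frankston, J.~Kahn, B.~Narayanan, and J.~Park. Thresholds versus fractional expectation-thresholds. \emph{Ann. of Math.} 194, 2021.

\bibitem{Gre73} C.~Greene. A multiple exchange property for bases. \emph{Proc. Amer. Math. Soc.} 39, 1973.

\bibitem{GM75} C.~Greene and T.~L.~Magnanti. Some abstract pivot algorithms. \emph{SIAM J. Appl. Math.} 29, 1975.

\bibitem{HKNT22} M.~M.~Halld\'orsson, F.~Kuhn, A.~Nolin, and T.~Tonoyan. Near-optimal distributed degree+1 coloring. In \emph{STOC}, 2022.

\bibitem{JP24} V.~Jain and H.~T.~Pham. Optimal thresholds for Latin squares, Steiner triple systems, and edge colorings. In \emph{SODA}, 2024.

\bibitem{KK23} J.~Kahn and C.~Kenney. Asymptotics for palette sparsification. arXiv:2306.00171, 2023.

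\bibitem{KK24} J.~Kahn and C.~Kenney. Asymptotics for palette sparsification from variable lists. arXiv:2407.07928, 2024.

\bibitem{KKKMO23} D.~Y.~Kang, T.~Kelly, D.~K\"uhn, A.~Methuku, and D.~Osthus. Thresholds for Latin squares and Steiner triple systems: bounds within a logarithmic factor. \emph{Trans. Amer. Math. Soc.} 376, 2023.

\bibitem{Kar98} D.~R.~Karger. Random sampling and greedy sparsification for matroid optimization problems. \emph{Math. Programming} 82, 1998.

\bibitem{Kee22} P.~Keevash. The optimal edge-colouring threshold. arXiv preprint, 2022.

\bibitem{Las15} M.~Laso\'n. List coloring of matroids and base exchange properties. \emph{European J. Combin.} 49, 2015.

\bibitem{NW61} C.~St.~J.~A.~Nash-Williams. Edge-disjoint spanning trees of finite graphs. \emph{J. London Math. Soc.} 36, 1961.

\bibitem{NW64} C.~St.~J.~A.~Nash-Williams. Decomposition of finite graphs into forests. \emph{J. London Math. Soc.} 39, 1964.

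\bibitem{PP24} J.~Park and H.~T.~Pham. A proof of the Kahn--Kalai conjecture. \emph{J. Amer. Math. Soc.} 37, 2024.

\bibitem{Qua24} K.~Quanrud. Quotient sparsification for submodular functions. In \emph{SODA}, 2024.

\bibitem{Rao20} A.~Rao. Coding for sunflowers. \emph{Discrete Analysis}, 2020.

\bibitem{SSS23} A.~Sah, M.~Sawhney, and M.~Simkin. Threshold for Steiner triple systems. \emph{Geom. Funct. Anal.} 33, 2023.

\bibitem{Sey98} P.~D.~Seymour. A note on list arboricity. \emph{J. Combin. Theory Ser. B} 72, 1998.

\bibitem{Tro12} J.~A.~Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 2012.

\bibitem{Tut61} W.~T.~Tutte. On the problem of decomposing a graph into $n$ connected factors. \emph{J. London Math. Soc.} 36, 1961.

\bibitem{Woo74} D.~R.~Woodall. An exchange theorem for bases of matroids. \emph{J. Combin. Theory Ser. B} 16, 1974.

\end{thebibliography}
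}

\appendix
\section{Appendix: Two Lower Bounds}\label{sec:lower}

The usual disjoint-cliques example for Theorem~\ref{thm:pst} (see~\cite{ACK19,KK23}) shows that the constant in Theorem~\ref{thm:sharp} is optimal.

\begin{proposition}\label{prop:lower}
Let $n\ge8$, and let $k\ge\ln^2n$ divide $n$. Let $M$ be the graphic matroid of a path with $n/k$ edges, each replaced by $k$ parallel copies. Then $M$ is $k$-colorable, but for random $\ell$-lists with $\ell\le(1-\eps)\ln n$, it is $L$-colorable with probability at most $e\cdot n^{-\eps}$.
\end{proposition}

\begin{proof}
A $k$-coloring of $M$ is an assignment that uses every color once on each parallel class. Let $X$ count the pairs consisting of a parallel class and a color that is missing from all lists of that class. There are $n$ pairs, and $\ell/k\le1/2$, so
\[
\Exp X=n(1-\ell/k)^k\ge n\exp(-\ell-\ell^2/k)\ge n^\eps/e .
\]
Different classes are independent. Two given colors are both missing from one list with probability $\frac{(k-\ell)(k-\ell-1)}{k(k-1)}\le(1-\ell/k)^2$. Hence no two of the indicators are positively correlated, and the variance of $X$ is at most $\Exp X$. By Chebyshev's inequality, $\Pr(X=0)\le1/\Exp X$.
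\end{proof}

Our theorems do not extend to partitions into common independent sets of two matroids. Spanning arborescences with a given root are the common bases of a graphic matroid and a partition matroid, and they can require lists of size $\Omega(\sqrt k)$.

\begin{proposition}
There is a rooted digraph with $k(k+1)$ arcs that decomposes into $k$ spanning arborescences, but has such a decomposition from random $\ell$-lists with probability at most $\ell^2/k$.
\end{proposition}

\begin{proof}
Take a root $s$ and vertices $t,u_1,\ldots,u_k$. For each $j$, add the arcs $s\to u_j$ and $u_j\to t$, and $k-1$ parallel arcs $t\to u_j$. The $j$-th arborescence consists of the path $s\to u_j\to t$ and one arc $t\to u_i$ for each $i\ne j$. In any decomposition, the arborescence of color $1$ contains one of the $k$ paths $s\to u_j\to t$. Both arcs of a given path have color $1$ in their lists with probability at most $(\ell/k)^2$, and a union bound over the paths finishes the proof.
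\end{proof}

\end{document}
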